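# Nonlinear stability of the vacuum in the Meda–Pinamonti semiclassical model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meda and Pinamonti proved $t^{-3/2}$ decay for the linearization of a semiclassical model in which a classical scalar field is driven by the renormalized Wick square of a massive quantum field. We treat the full nonlinear system in $3+1$ dimensions, with no symmetry assumption and no ultraviolet cutoff. Small compactly supported sources produce unique global smooth solutions, which decay like $t^{-3/2}$ uniformly in space and scatter to free waves. Outside one degenerate family of parameters, our spectral condition is necessary and sufficient for this conclusion.

## 1. Introduction

### The model

Write $x=(t,\mathbf x)\in\mathbb R^{1+3}$ and $\Box=-\partial_t^2+\Delta$. The model of [MP] is
$$(\Box-m^2-\lambda\psi)\phi=0,\qquad (g_2\Box-g_1)\psi=(\lambda_1-\lambda_2\Box)\langle\phi^2\rangle ,$$
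with $\phi$ quantum and $\psi$ classical. The background solution consists of a constant $\psi_0$ and the Minkowski vacuum. We absorb $\lambda\psi_0$ into $m^2$ and write $\psi$ for the deviation from $\psi_0$. Throughout, $m>0$, $\lambda\ne0$ and $(\lambda_1,\lambda_2)\neq(0,0)$.

Let $\mathcal E$ be the space of real smooth functions supported in the causal future $J^+(K)$ of some compact set $K$. For $V,j\in\mathcal E$, let the quantum field solve $(-\Box+m^2+V)\phi=j$ and be in the vacuum state in the past. Its mean $\varphi$ is the retarded classical solution. Denote its truncated two-point function by $\hbar w_V$.

We use the following standard facts [FSW, SV, HW]. The function $w_V$ is Hadamard, so it is smooth at spacelike separated pairs. The renormalized Wick square, minus its vacuum value, is the locally uniform limit
$$W(V,j)(x)=\varphi(x)^2+\hbar\lim_{\mathbf y\to\mathbf x}\Big[(w_V-w_0)(t,\mathbf x;t,\mathbf y)-\frac{V(x)}{16\pi^2}\log\frac{|\mathbf x-\mathbf y|^2}{r_0^2}\Big].\tag{1.1}$$
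The length $r_0>0$ carries the renormalization freedom. The function $W(V,j)$ is smooth and Poincaré covariant, and its value at $x$ depends only on $(V,j)$ near $J^-(x)$.

Put $g(z)=g_1+g_2z$ and $\ell(z)=\lambda_1+\lambda_2z$. With a source $f$ for the classical field and a source $j$ perturbing the quantum state, the exact semiclassical equation is
$$-g(-\Box)\psi-\ell(-\Box)\,W(\lambda\psi,j)=f.\tag{1.2}$$
Its linearization is $S(-\Box)\psi=f$, where
$$S=-(g+\kappa\ell F),\qquad \kappa=\frac{\hbar\lambda}{16\pi^2},$$
$$F(z)=c+\int_0^1\log\Big(1+\frac{\theta(1-\theta)z}{m^2}\Big)d\theta=c+\int_{4m^2}^\infty\rho(s)\Big(\frac1s-\frac1{s+z}\Big)ds .$$
Here $\rho(s)=\sqrt{1-4m^2/s}$ for $s>4m^2$, and $\rho=0$ otherwise. The constant $c=\log(m^2r_0^2e^{2\gamma_E}/4)$ can be any real number, and the function $F_a$ of [MP] corresponds to the choice $F(a)=0$. Both $F$ and $S$ are holomorphic on $\mathbb D=\mathbb C\setminus(-\infty,-4m^2]$.

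### Previous results

Meda and Pinamonti [MP, Theorems 3.5 and 3.7] study the linearized equation. They assume that $\lambda>0$, that $g_2\lambda_1-g_1\lambda_2\ge0$, and that the zeros of $S$ are negative. They obtain $t^{-3/2}$ decay at fixed $\mathbf x$ for spatially compact homogeneous solutions and, if $\lambda_2\ne0$, for solutions with a compactly supported source.

Galanda, Meda, Murro, Pinamonti and Schmid [GMMPS] have since treated the semiclassical Einstein–Klein–Gordon system, also at linear order. They pose a forcing problem, as we do, and prove well-posedness and linear instability.

For nonlinear scalar models of this type, solutions have been constructed order by order in the coupling [JMS], and well-posedness is conjectured in [JKMS]. Nonperturbative existence theorems for related equations use special structure, such as spatial homogeneity [PS, MPS], or an ultraviolet cutoff [HLSp]. I know of no earlier existence or stability theorem for (1.2) with general localized sources.

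### New results

Consider two conditions.

- **(H1)** Every zero of $S$ in $\mathbb D$ is real, negative and simple.
- **(H2)** The polynomials $g$ and $\ell$ have no common zero in $(-\infty,-4m^2]$.

Under these conditions $S$ has finitely many zeros $-\mu_i^2$ in $\mathbb D$, possibly none, with $0<\mu_i<2m$. The threshold case $S(-4m^2)=0$ is allowed. Put $\tau=\sqrt{t^2-|\mathbf x|^2}$ for $t>|\mathbf x|$, and let $\mathcal C=\{t\ge|\mathbf x|+1\}$. After a translation, any compact set lies in the interior of $\mathcal C$.

**Theorem 1.** *Assume (H1) and (H2), and let $K\subset\operatorname{int}\mathcal C$ be compact. There are $\varepsilon>0$ and $k_0\in\mathbb N$ such that the following holds for every real smooth pair $d=(f,j)$ supported in $K$ with $\|d\|_{C^2}\le\varepsilon$.*

*(a) Equation (1.2) has exactly one solution $\psi\in\mathcal E$. It is supported in $J^+(\operatorname{supp}d)$ and is the sum of its perturbation series in $d$.*

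*(b) For every multi-index $\alpha$,*
$$\sup_{\mathbf x}\big(|\partial^\alpha\psi|+|\partial^\alpha W(\lambda\psi,j)|\big)(t,\mathbf x)\le C_\alpha\|d\|_{C^{|\alpha|+k_0}}(1+|t|)^{-3/2}.$$

*(c) There are solutions $\psi_i^+$ of $(-\Box+\mu_i^2)\psi_i^+=0$, with Cauchy data in $H^{1/2}\times H^{-1/2}$, such that*
$$\Big\|\psi-\sum_i\psi_i^+\Big\|_{L^2(\{\sigma<\tau<\sigma+1\})}\to0\qquad(\sigma\to\infty).$$

**Theorem 2.** *Let $K\subset\mathcal C$ be compact with nonempty interior. Suppose that for every real smooth $f$ supported in $K$ there are $\varepsilon_n\downarrow0$ and solutions $\psi_n\in\mathcal E$ of (1.2) with sources $(\varepsilon_nf,0)$, supported in $J^+(K)$, such that $|\psi_n|\le C_f\,\varepsilon_n(1+|t|)^{-3/2}$. Then (H1) holds.*

To compare hypotheses with [MP], let $\lambda>0$ and $D=g_2\lambda_1-g_1\lambda_2$.

- Suppose $D>0$, or $g_2=\lambda_2=0$. Then $g$ and $\ell$ have no common zero, and the zeros of $S$ are those of $Q=\kappa F+g/\ell$. Now $\operatorname{Im}Q$ has the sign of $\operatorname{Im}z$, and $Q'=\kappa F'+D/\ell^2>0$ at real points. So all zeros are real and simple, and Theorem 1 needs only the negativity assumed in [MP].
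- Theorem 1 also applies to parameters with $D<0$. Take $\ell=1$, and let $-g/\kappa$ be the secant line of $F$ through two points $s_1,s_2\in(-4m^2,0)$. Then
$$S(z)=\kappa(z-s_1)(z-s_2)\int\frac{\rho(s)\,ds}{(s+s_1)(s+s_2)(s+z)},$$
which satisfies (H1).
- If $D=0$ and $\lambda_2\neq0$, then (H2) holds exactly when $\lambda_1/\lambda_2<4m^2$.

Thus the two theorems decide the question for all parameters except the family $D=0$, $\lambda_2\ne0$, $\lambda_1/\lambda_2\ge4m^2$, where sufficiency remains open. They concern the forcing problem for the scalar model. We make no claim about the semiclassical Einstein equations or about general Hadamard Cauchy data.

### Method

We evolve the state along the hyperboloids of constant $\tau$. The splitting into positive and negative frequencies then commutes with the Lorentz group, so Klainerman's vector field method [K] applies to a Hilbert–Schmidt perturbation of the vacuum covariance.

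Several ideas are borrowed. Identity (4.5) is the bosonic version of one used for the Dirac vacuum [HLSé]. Inverting the linear response before iterating follows [LS, MPS]. Smoothness comes from Angenent's parameter trick [A].

## 2. Retarded multipliers

Let $\hat u(p)=\int e^{-ip\cdot x}u\,dx$, with $p\cdot x=-p_0t+\mathbf p\cdot\mathbf x$. On the tube $\operatorname{Re}\zeta_0>|\operatorname{Re}\boldsymbol\zeta|$, put
$$\tilde u(\zeta)=\int e^{-\zeta_0t+\boldsymbol\zeta\cdot\mathbf x}u\,dx,\qquad z(\zeta)=\zeta_0^2-\boldsymbol\zeta^2 .$$
In the rest frame of $\operatorname{Re}\zeta$ one sees that $\operatorname{dist}(z(\zeta),(-\infty,0])\ge z(\operatorname{Re}\zeta)$.

Let $q$ be holomorphic off $(-\infty,0]$ and polynomially bounded in $|z|$ and $\operatorname{dist}(z,(-\infty,0])^{-1}$. By the Paley–Wiener–Schwartz theorem for cones [V], $q(z(\zeta))$ is the Laplace transform of a Lorentz invariant tempered distribution supported in $J^+(0)$. We write $q(-\Box)$ for convolution with it. These operators act on distributions supported in the future of a compact set, and $q\mapsto q(-\Box)$ is multiplicative. In particular, $G_M=(-\Box+M^2)^{-1}$ is the retarded propagator.

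Assume (H1) and (H2) until the end of Section 6. They are used only in statements involving $S$ or the following class. Let $\mathcal Q$ consist of the functions, real on $(0,\infty)$, of the form
$$q(z)=\sum_i\frac{c_i}{z+\mu_i^2}+q_c(z),\qquad |q_c(z)|\le C\big(1+|z+4m^2|^{-1/2}\big),\tag{2.1}$$
where $q_c$ is holomorphic on $\mathbb D$ and extends continuously to each side of the open cut.

**Lemma 3.** *$S$ has finitely many zeros in $\mathbb D$, and $1/S$, $\ell/S$, $F/S$, $g/S$ belong to $\mathcal Q$.*

*Proof.* We have $F=c-2+2\sqrt{(z+4m^2)/z}\,\operatorname{arsinh}(\sqrt z/2m)$; compare [MP, Proposition 3.1]. Thus $F=\log z+O(1)$ at infinity. Its boundary values on the cut are continuous, with imaginary part $\pm\pi\rho(-z)$. Near the threshold,
$$F=c-2+\frac{\pi}{2m}\sqrt{z+4m^2}+O(|z+4m^2|).$$

A zero of $S$ on the open cut would be a common zero of $\ell$ and $g$, which (H2) excludes. If $S(-4m^2)=0$, then $\ell(-4m^2)\ne0$ by (H2), so $|S|\ge C^{-1}|z+4m^2|^{1/2}$ nearby.

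At infinity, $|S|$ is comparable to $|z|\log|z|$ if $\lambda_2\neq0$, to $|z|$ if $\lambda_2=0\ne g_2$, and to $\log|z|$ otherwise. In each case the four quotients are bounded there. So the zeros cannot accumulate, and subtracting the simple poles gives (2.1). ∎

## 3. Linear estimates

### Notation

Give the hyperboloid $H_\tau$ its invariant measure $d\varsigma=(\tau/t)\,d\mathbf x$, so that $dx=d\tau\,d\varsigma$. For an interval $I\subset[1,\infty)$, let $1_I$ be the indicator function of $\{\tau\in I\}$. Write $\|\cdot\|_2$ for the norm of $L^2(\mathbb R^4)$. For $u$ supported in $\{\tau\ge1\}$, put $\|u\|_{L^1L^2}=\int_1^\infty\|u\|_{L^2(H_\tau)}d\tau$.

Let $\mathcal K_M$ be the $L^2$ space of both sheets of the shell $p_0^2=|\mathbf p|^2+M^2$, with measure $d\mathbf p/((2\pi)^32|p_0|)$. Let $P_\pm$ project onto the sheets and put $J=P_+-P_-$. Define
$$E_Ma(x)=\int e^{ip\cdot x}a(p),\qquad T^M_\tau a=E_Ma|_{H_\tau}.$$
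The functions $E_Ma$ are the free waves with data in $H^{1/2}\times H^{-1/2}$, and $E_M^*u$ is the restriction of $\hat u$ to the shell. If $\hat e$ is supported in timelike momenta, then
$$e=\frac1{2\pi}\int E_ME_M^*e\,dM^2,\qquad \|e\|_2^2=\frac1{2\pi}\int\|E_M^*e\|^2dM^2.\tag{3.1}$$
The retarded minus the advanced propagator is $iE_MJE_M^*$. Since $\tau$ increases along future directed causal curves, Duhamel's formula for $u$ supported in $\{\tau\ge1\}$ reads
$$G_Mu|_{H_\tau}=iT^M_\tau J\int_1^\tau (T^M_\sigma)^*u\,d\sigma.\tag{3.2}$$

**Lemma 4.** *Fix $\mu_0>0$. Uniformly in $M,M'\ge\mu_0$, $\tau\ge1$ and bounded intervals $I\subset[1,\infty)$,*
$$\|T_\tau^M\|\le C,\qquad \|E_M^*1_IE_{M'}\|\le C\,\frac{(M/M'+M'/M)^{1/2}}{|M^2-M'^2|}.$$

*Proof.* Identify $H_\tau$ and each sheet with hyperbolic space $\mathbb H^3$ by scaling, normalizing the identifications of $L^2$ spaces to be unitary. Write $-\Delta_{\mathbb H^3}=1+\nu^2$ with $\nu\ge0$. Convolution with a radial kernel $k(r)$ is the spectral multiplier $\frac{4\pi}\nu\int_0^\infty k(r)\sin(\nu r)\sinh r\,dr$. For $k=e^{-\eta\cosh r}$ with $\operatorname{Re}\eta>0$, this equals
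$$\frac{4\pi}\eta\int_0^\infty e^{-\eta\cosh r}\cos(\nu r)\,dr=\frac{4\pi}{\eta}K_{i\nu}(\eta).$$
Let $\eta\to iM\tau$. The limit may be taken on test functions, since an integration by parts on $r\geq1$ bounds the multiplier by $C(1+\nu)$. On the upper sheet, $T^M_\tau$ is therefore the multiplier $-i\pi^{-1/2}Y_M(\tau)$, where
$$Y_M(\tau)=M^{-1/2}y(M\tau),\qquad y(s)=s^{1/2}K_{i\nu}(is).$$
On the lower sheet it is the complex conjugate.

Bessel's equation gives $y''+b^{-4}y=0$, with $b=(1+(\nu^2+\frac14)/s^2)^{-1/4}$. We have $b\le1$, $|b'|\le b/(2s)$ and $|b''|\le2b/s^2$. The Liouville–Green energy $\mathcal I=|y/b|^2+|by'-b'y|^2$ satisfies
$$|\mathcal I'|=\big|2\operatorname{Re}\big(b''y\,\overline{(by'-b'y)}\big)\big|\le|bb''|\,\mathcal I\le2s^{-2}\mathcal I.$$
By the large argument asymptotics of $K_{i\nu}$, $\mathcal I\to\pi$ as $s\to\infty$. Hence $\mathcal I\le\pi e^{2/\mu_0}$ for $s\ge\mu_0$, uniformly in $\nu$. With $\Omega_M=(M^2+(\nu^2+\frac14)/\tau^2)^{1/2}$, this gives
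$$|Y_M|\le C\Omega_M^{-1/2},\qquad|Y_M'|\le C\Omega_M^{1/2},$$
and the first claim follows.

Since $Y_M''+\Omega_M^2Y_M=0$,
$$(M'^2-M^2)\int_IY_MY_{M'}\,d\tau=\big[Y_M'Y_{M'}-Y_MY_{M'}'\big]_{\partial I},$$
and the same holds with either factor conjugated. These integrals are, up to constants, the entries of $E_M^*1_IE_{M'}$. Now use $\Omega_M/\Omega_{M'}\le\max(1,M/M')$. ∎

Put $\xi=p_0^2-|\mathbf p|^2-4m^2$, and define the Fourier multipliers
$$\mathsf r=\rho(\xi+4m^2)^{1/2},\qquad \varpi=|\xi|^{-1/4}\,1_{\{|\xi|<m^2\}}.$$

**Lemma 5.** *Fix $0<\mu<2m$. Uniformly in bounded intervals $I\subset[1,\infty)$,*
$$\text{(i) }\|\varpi u\|_2\le C\|u\|_{L^1L^2},\qquad \text{(ii) }\|E_\mu^*1_I\mathsf re\|\le C\|e\|_2,\qquad \text{(iii) }\|\varpi1_I\mathsf re\|_2\le C\|e\|_2 .$$

*Proof.* Lemma 4 gives $\|E_M^*u\|\le C\|u\|_{L^1L^2}$. Since $|\xi|^{-1/2}$ is locally integrable, (i) follows from (3.1).

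For (ii), expand $\mathsf re$ by (3.1) and use Lemma 4 and Cauchy–Schwarz. The relevant integral $\int_{4m^2}^\infty M'(M'^2-\mu^2)^{-2}dM'^2$ is finite.

For (iii), let $\xi'$ denote the input variable and $\xi$ the output variable. For the part of $e$ with $\xi'\ge2m^2$, the proof of (ii) bounds $\|E_M^*1_I\mathsf re\|$ uniformly for $|\xi|<m^2$, which suffices.

On $0<\xi'<2m^2$ we have $\mathsf r\le C\xi'^{1/4}$, and we use Stein's argument for power weights [St]. Between these ranges of $\xi'$ and $\xi$, the operator $|\xi|^{-1/4}1_I\,\xi'^{1/4}$ differs from the contraction $1_I$ by an integral operator. By Lemma 4, its operator valued kernel has norm at most
$$C\,\frac{\big|(\xi'/|\xi|)^{1/4}-1\big|}{\big|\xi'-|\xi|\big|}.$$
This is homogeneous of degree $-1$, and $\int_0^\infty\frac{|s^{1/4}-1|}{|s-1|}s^{-1/2}ds<\infty$. Schur's test finishes the proof. ∎

Let $X$ be the Banach space of functions supported in $\{\tau\ge1\}$ for which
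$$\|V\|_X=\sup_{\sigma\ge1}\Big(\|1_{(\sigma,\sigma+1)}V\|_2+\|\mathsf r\,1_{(1,\sigma)}V\|_2\Big)<\infty .$$
The second term will control pair creation. Note that $\|V\|_X\le2\|V\|_2$. We say that $V$ *scatters to* $(a_i)$, with $a_i\in\mathcal K_{\mu_i}$, if $\|1_{(\sigma,\sigma+1)}(V-\sum E_{\mu_i}a_i)\|_2\to0$ as $\sigma\to\infty$.

**Proposition 6.** *Let $q\in\mathcal Q$, and let $u$ be of one of two types:*

*(A) $u$ is supported in $\{\tau\ge1\}$, and $[u]:=\|u\|_{L^1L^2}+\|u\|_2<\infty$;*

*(B) $u=1_{(\sigma,\infty)}\mathsf re$ with $\sigma\ge1$, and $[u]:=\|e\|_2<\infty$.*

*Then $\|q(-\Box)u\|_X\le C[u]$, with $C$ independent of $\sigma$. Moreover $q(-\Box)u$ scatters to vectors $a_i$ that depend linearly on $u$ and satisfy $\|a_i\|\le C[u]$.*

*Proof.* We treat the terms of (2.1) separately.

*Poles.* Let $\mu=\mu_i$. Lemma 4 and the dual of Lemma 5(ii) give
$$\|1_{(\sigma,\infty)}E_\mu a\|_X\le C\|a\|.\tag{3.3}$$
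In case (A), formula (3.2) says that $G_\mu u=\int_1^\infty1_{(\sigma,\infty)}E_\mu\,iJ(T^\mu_\sigma)^*u\,d\sigma$. Both claims follow, with $a=iJE_\mu^*u$.

In case (B) we may assume by density that $\hat e\in C_c^\infty(\{\xi>0\})$. Define a Schwartz function $v$ by $\hat v=(p\cdot p+\mu^2)^{-1}\mathsf r\hat e$. Since $\mu<2m$, we have $\|v\|_2\le C\|e\|_2$. The set $\{\tau>\sigma\}$ contains its own future, so on it the advanced propagator applied to $u$ equals $v$. Therefore
$$G_\mu u=1_{(\sigma,\infty)}\big(v+E_\mu\,iJE_\mu^*u\big).$$
Both claims follow from Lemma 5(ii) and (3.3).

*The term $q_c$.* The Fourier transform of the kernel of $q_c(-\Box)$ is the boundary value of $q_c$, which is bounded by $C(1+\varpi^2)$. Dominated convergence applies here because $|z(\zeta)+4m^2|\ge|\xi|$ for $\zeta=(\epsilon-ip_0,-i\mathbf p)$. For compactly supported $u\in L^2$ we obtain
$$q_c(-\Box)u=e_1+\varpi e_2,\qquad\|e_1\|_2+\|e_2\|_2\le C(\|u\|_2+\|\varpi u\|_2).$$
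By Lemma 5(i) and density, such a decomposition holds in case (A) with bound $C[u]$. In case (B), apply this to the truncations $1_{(\sigma,\sigma')}\mathsf re$, use Lemma 5(iii), and take weak limits as $\sigma'\to\infty$.

The duals of Lemma 5(i) and (iii) give $\|1_{(1,\infty)}\varpi e_2\|_X\le C\|e_2\|_2$, which proves the estimate. Finally $\|1_{(s,s+1)}(e_1+\varpi e_2)\|_2\to0$ as $s\to\infty$, because $\varpi e_2\in L^2$ for a dense set of $e_2$. ∎

## 4. The nonlinear response

### A product estimate

Given a unitary representation of the connected Lorentz group, put $\|u\|_{(k)}=\sum_{|\alpha|\le k}\|L^\alpha u\|$, where $L^\alpha$ runs over products of the six generators. If $\mathcal H$ carries a unitary representation $\pi$, the group acts on $L^2(H_\tau;\mathcal H)$ by $u\mapsto\pi_\Lambda u(\Lambda^{-1}\cdot)$. On Hilbert–Schmidt (HS) operators it acts by conjugation.

Let $X_2$ be the space of real $V$ with $\sum_{|\alpha|\le2}\|L^\alpha V\|_X<\infty$. All operators in Section 3 commute with the group. So all estimates there also hold with two Lorentz derivatives on each side.

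**Lemma 7.** *For $u\in L^2(H_\tau;\mathcal H)$,*
$$\|u\|_{L^\infty}\le C\tau^{-3/2}\|u\|_{(2)},\qquad\|u\|_{L^4}\le C\tau^{-3/4}\|u\|_{(1)}.$$
*Consequently, for any pointwise product given by a bounded equivariant real-bilinear map,*
$$\|u\cdot v\|_{(2)}\le C\tau^{-3/2}\|u\|_{(2)}\|v\|_{(2)}.\tag{4.1}$$

*Proof.* By mollifying over the group we may assume that $u$ is a smooth vector. Let $\Lambda_\beta$ be the boost with rapidity $\beta\in\mathbb R^3$. The spatial part of $\Lambda_\beta x$ has differential $t\cdot\mathrm{Id}$ at $\beta=0$. By homogeneity and compactness, there is a fixed ball $|\beta|<\beta_0$ on which, for all $x$ with $t>|\mathbf x|$, this map is injective with Jacobian comparable to $t^3$. Relative to $d\varsigma$ its Jacobian is then comparable to $t^2\tau\ge\tau^3$. Hence
$$m_k(x)=\sum_{|\alpha|\le k}\int_{|\beta|<\beta_0}|L^\alpha u(\Lambda_\beta x)|^2d\beta$$
satisfies $\sup m_k\le C\tau^{-3}\|u\|_{(k)}^2$. Invariance of $d\varsigma$ gives $\int m_k\,d\varsigma\le C\|u\|_{(k)}^2$.

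Apply the Hilbert valued Sobolev inequalities on the ball to $\beta\mapsto\pi_{\Lambda_\beta}^{-1}u(\Lambda_\beta x)$. They give $|u(x)|^2\le Cm_2(x)$ and $\int|u(\Lambda_\beta x)|^4d\beta\le Cm_1(x)^2$. The first is the $L^\infty$ bound. Integrating the second over $H_\tau$ gives the $L^4$ bound. Leibniz's rule and Hölder's inequality give (4.1). ∎

By Cauchy–Schwarz on unit intervals,
$$\int_1^\infty\tau^{-3/2}\|V(\tau)\|_{(2)}\,d\tau\le C\|V\|_{X_2}.\tag{4.2}$$

### The covariance

From now on $\mathcal K,E,T_\tau$ refer to the mass $m$. The two-body phase space integral gives
$$\|P_+E^*uEP_-\|_{HS}^2=\frac1{8\pi}\int_{p_0>0}\mathsf r^2|\hat u|^2\frac{dp}{(2\pi)^4}.$$
So $R^*u=P_+E^*uEP_-$ defines a bounded map from $L^2(\mathbb R^4)$ to the HS operators $P_-\mathcal K\to P_+\mathcal K$. Its adjoint is $Rb(x)=(EbE^*)(x,x)$. By polar decomposition, $R=\mathsf r\tilde R$ with $\tilde R$ bounded and equivariant.

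For $V\in X_2$ put $A(\tau)=-iJT_\tau^*VT_\tau$. By Lemma 7 and (4.2), $\|A(\tau)\|$ is integrable. Let $U'=AU$ with $U(1)=1$, and set
$$\Gamma=UP_+U^*-P_+,\qquad h=A\Gamma+\Gamma A^*,\qquad h_{+-}=P_+hP_- .$$
The diagonal blocks of $AP_++P_+A^*$ cancel, and its $+-$ block is $-iP_+T_\tau^*VT_\tau P_-$. Therefore
$$\Gamma(\tau)=B(\tau)+\int_1^\tau h(\sigma)\,d\sigma,\qquad B(\tau)=-iR^*(1_{(1,\tau)}V)+\text{adjoint}.\tag{4.3}$$

Below, $\|\cdot\|_{(2)}$ for operators refers to the HS norm. By the definition of $X_2$, we have $\|B(\tau)\|_{(2)}\le C\|V\|_{X_2}$. If $b$ is HS on $\mathcal K$, then $T_\tau b$ is an element of $L^2(H_\tau;\mathcal K^*)$. Thus (4.1) gives
$$\|A(\tau)b\|_{(2)}+\|bA(\tau)^*\|_{(2)}\le C\tau^{-3/2}\|V(\tau)\|_{(2)}\|b\|_{(2)}.$$
The Volterra equation (4.3) has a unique solution among bounded operators. Iterating it and using (4.2), we find that the terms of degree $n$ in $V$ satisfy
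$$\sup_\tau\|\Gamma_n(\tau)\|_{(2)}+\int_1^\infty\|h_n\|_{(2)}d\tau\le\frac{(C\|V\|_{X_2})^n}{n!},\qquad h_1=0.\tag{4.4}$$

Since $A^*J+JA=0$, we have $U^*JU=J$. So $\Pi=P_++\Gamma$ satisfies $\Pi J\Pi=\Pi$. The diagonal blocks of this identity are
$$P_\pm\Gamma P_\pm=\mp P_\pm\Gamma J\Gamma P_\pm.\tag{4.5}$$
Put $u_\pm=T_\tau P_\pm\Gamma(\tau)\in L^2(H_\tau;\mathcal K^*)$ and $\mathfrak n(x)=\sum_\pm\mp\,u_\pm(x)Ju_\pm(x)^*$.

Let $Y$ be the space of real $j$ supported in $\{\tau\geq 1\}$, with norm $\int_1^\infty\|j(\tau)\|_{(2)}d\tau$. By (3.2), the mean field is
$$\varphi=T_\tau a(\tau),\qquad a(\tau)=\int_1^\tau(iJT_\sigma^*j+Aa)\,d\sigma .$$
The term of $a$ of degree $n$ in $V$ is bounded in $\|\cdot\|_{(2)}$ by $C\|j\|_Y(C\|V\|_{X_2})^n/n!$. Define
$$N(V,j)=\varphi^2+\hbar\,\mathfrak n+2\hbar\operatorname{Re}\int_1^\infty1_{(\sigma,\infty)}\,R\,h_{+-}(\sigma)\,d\sigma.\tag{4.6}$$

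**Proposition 8.** *$N$ is an everywhere convergent power series on $X_2\times Y$ with values in $L^2(\mathbb R^4)$, and it starts at degree two. Its restriction to $\{\tau<\sigma\}$ depends only on the restriction of $(V,j)$ to that set. For $q\in\mathcal Q$, the series $q(-\Box)N$ converges everywhere with values in $X_2$, and its sum scatters.*

*Proof.* By (4.1),
$$\|(\varphi^2+\hbar\mathfrak n)(\tau)\|_{(2)}\le C\tau^{-3/2}\big(\|a(\tau)\|_{(2)}^2+\|\Gamma(\tau)\|_{(2)}^2\big),$$
and the corresponding bilinear bound holds. So these terms and their first two Lorentz derivatives are of type (A).

Since $R=\mathsf r\tilde R$, the last term of (4.6) is a superposition of functions of type (B), of total size at most $C\int\|h\|_{(2)}d\sigma$. Apply Proposition 6 degree by degree and sum using (4.4). Scattering passes through the superposition by dominated convergence. The dependence on the past is clear from the construction. ∎

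## 5. Identification with the Wick square

**Proposition 9.** *For real $V,j\in C_c^\infty$ supported in $\mathcal C$,*
$$W(V,j)=\frac{\hbar}{16\pi^2}F(-\Box)V+N(V,j).$$

*Proof.* Both sides contain the term $\varphi^2$, so we may take $j=0$. Both vanish outside $\{\tau\geq 1\}$.

Let $w^{(1)}=-(G_mVw_0+w_0VG_m^*)$ be the part of $w_V$ linear in $V$. Singularities of this composition lie on null related pairs, by the composition rule for wave front sets. So $w^{(1)}$ is also smooth at spacelike separated pairs.

*Step 1: the linear term.* Write $V$ as a superposition of modes $e^{st+i\mathbf p\cdot\mathbf x}$ with $\operatorname{Re}s=1$ and a Schwartz amplitude. Put
$$\omega^2=m^2+|\mathbf k|^2,\qquad \omega'^2=m^2+|\mathbf k+\mathbf p|^2,\qquad M_\theta^2=m^2+\theta(1-\theta)(s^2+|\mathbf p|^2).$$
For one mode, at equal times,
$$w^{(1)}=-e^{st}\int e^{i(\mathbf k+\mathbf p)\cdot\mathbf x-i\mathbf k\cdot\mathbf y}\,\Xi\,\frac{d\mathbf k}{(2\pi)^3},$$
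where
$$\begin{aligned}\Xi&=\frac1{2\omega((s-i\omega)^2+\omega'^2)}+\frac1{2\omega'((s+i\omega')^2+\omega^2)}\\&=\frac{\omega+\omega'}{2\omega\omega'((\omega+\omega')^2+s^2)}=\frac14\int_0^1\big(|\mathbf k+\theta\mathbf p|^2+M_\theta^2\big)^{-3/2}d\theta .\end{aligned}$$
Taking the Fourier transform in $\mathbf k$, with $\operatorname{Re}M_\theta>0$, gives
$$w^{(1)}=-\frac1{8\pi^2}\int_0^1e^{st+i\mathbf p\cdot((1-\theta)\mathbf x+\theta\mathbf y)}K_0(M_\theta|\mathbf x-\mathbf y|)\,d\theta .$$
On $\operatorname{Re}\eta>0$ we have $K_0(\eta)=-\log(\eta e^{\gamma_E}/2)+O(|\eta|^{1/2})$ uniformly. All errors are polynomially bounded in $(s,\mathbf p)$, so we can integrate over the modes. We obtain, locally uniformly as $\mathbf y\to\mathbf x$,
$$w^{(1)}-\frac{V(x)}{16\pi^2}\log\frac{|\mathbf x-\mathbf y|^2}{r_0^2}\longrightarrow\frac1{16\pi^2}F(-\Box)V(x).\tag{5.1}$$

*Step 2: the remainder.* By (3.2), the solution of $(-\Box+m^2+V)\phi=0$ that equals $Ea$ in the past restricts to $T_\tau U(\tau)a$ on $H_\tau$. Also $w_0=EP_+E^*$. Hence $w_V$ is the kernel of $T_\tau U(\tau)P_+U(\tau')^*T_{\tau'}^*$, which is weakly continuous in $(\tau,\tau')$.

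Distinct points of $H_\tau$ are spacelike separated. So, off the diagonal of $H_\tau\times H_\tau$, the smooth function $k=w_V-w_0-w^{(1)}$ is the kernel of $T_\tau(\Gamma-B)T_\tau^*$. By (4.3) and (4.5),
$$\Gamma-B=\sum_\pm\mp P_\pm\Gamma J\Gamma P_\pm+\int_1^\tau(h_{+-}+h_{+-}^*)\,d\sigma .$$

Let $\pi_\Lambda$ be the Lorentz action on $\mathcal K$. For an HS operator $b:P_-\mathcal K\to P_+\mathcal K$, the kernel of $T_\tau bT_\tau^*$ at $(x,\Lambda x)$ equals $R(b\pi_\Lambda)(x)$ for almost every $(x,\Lambda)$. This is immediate when $b$ has a smooth compactly supported kernel. It extends by continuity in $L^2_{\rm loc}$, because $\Lambda\mapsto\Lambda x$ pushes Haar measure to a multiple of $d\varsigma$. Therefore, almost everywhere,
$$k(x,\Lambda x)=\sum_\pm\mp u_\pm(x)Ju_\pm(\Lambda x)^*+\int_1^{\tau(x)}\Big[R(h_{+-}\pi_\Lambda)+\overline{R(\pi_\Lambda^{-1}h_{+-})}\Big](x)\,d\sigma .$$

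The right side is continuous in $\Lambda$ with values in $L^1_{\rm loc}$, and at $\Lambda=1$ it equals $N(V,0)/\hbar$. The left side is continuous wherever $\Lambda x\ne x$. So the identity holds for every $\Lambda\ne1$ and almost every $x$.

Let $\Lambda\to1$ through rotations about a fixed axis. Then $x$ and $\Lambda x$ have the same time coordinate, and (1.1) and (5.1) give the claim. ∎

## 6. Proof of Theorem 1

### Step 1. Construction

Choose a compact neighbourhood $K'\subset\operatorname{int}\mathcal C$ of $K$. Let $\mathcal B$ be the Banach space of real $C^2$ pairs $d=(f,j)$ supported in $K'$. Consider
$$\psi=\tfrac1S(-\Box)f+\tfrac\ell S(-\Box)N(\lambda\psi,j).\tag{6.1}$$
By Lemma 3 and Propositions 6 and 8, the right side is analytic from $X_2\times\mathcal B$ to $X_2$. It vanishes at the origin, and so does its derivative in $\psi$. The analytic implicit function theorem gives a solution $\psi(d)=\sum_{n\ge1}\psi^{(n)}(d)$ on a ball in $\mathcal B$, with $\psi^{(n)}$ homogeneous of degree $n$.

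The maps $N(d)=N(\lambda\psi(d),j)\in L^2$ and
$$W(d):=\kappa F(-\Box)\psi(d)+N(d)=\kappa\tfrac FS(-\Box)f-\tfrac gS(-\Box)N(d)\in X_2\tag{6.2}$$
are also analytic. Choose $\varepsilon$ so small that each derivative of these three maps is bounded on the ball of radius $2\varepsilon$.

### Step 2. Covariance

The construction singles out an origin. We show that its result is nevertheless Poincaré covariant.

For $v=(V,j)\in\mathcal E^2$ put $\mathcal N(v)=W(V,j)-\frac\hbar{16\pi^2}F(-\Box)V$. This map is covariant, and $\mathcal N(v)$ is supported in $J^+(\operatorname{supp}v)$. On a given bounded set it is unchanged if $v$ is cut off outside a large ball. After such a cutoff and a translation, Proposition 9 applies. Hence
$$\mathcal N_n(v_1,\dots,v_n)=\frac1{n!}\,\partial_{s_1}\cdots\partial_{s_n}\mathcal N\Big(\sum s_iv_i\Big)\Big|_{s=0}$$
exists in $L^2_{\rm loc}$ for all $v_i\in\mathcal E^2$. These forms are covariant and are supported in the future of the supports of their arguments.

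They agree with the symmetric multilinear terms $N_n$ of $N$ on smooth elements of $X_2\times Y$ supported in $\mathcal C$. Indeed $\mathcal C\cap\{\tau\le\sigma\}$ is compact, so on $\{\tau<\sigma\}$ both sides are unchanged by a suitable cutoff.

Each $\mathcal N_n(v_1,\dots,v_n)$ is smooth. To see this, reduce to $v_i\in C_c^\infty(\operatorname{int}\mathcal C)$. For small $y$, the translate of $\mathcal N_n(v_1,\dots,v_n)$ by $y$ equals $N_n(v_1(\cdot+y),\dots,v_n(\cdot+y))$, which is a smooth $L^2$-valued function of $y$.

Equation (6.1) determines $\psi^{(n)}$ recursively through the forms $N_k$. By induction, for smooth $d$ each $\psi^{(n)}(d)$ is smooth, supported in $J^+(\operatorname{supp}d)$, and covariant. Summing the series, we get the support statement in (a) and
$$\psi(d\circ\gamma)=\psi(d)\circ\gamma\tag{6.3}$$
for Poincaré transformations $\gamma$ near the identity. The same holds for $N(d)$ and $W(d)$.

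### Step 3. Smoothness

For smooth $d$, the map $\gamma\mapsto d\circ\gamma$ is smooth into $\mathcal B$. Let $Z$ run over the ten Poincaré generators, and differentiate (6.3) $k$ times. The chain rule produces terms bounded by $C\prod_i\|d\|_{C^{2+k_i}}$ with $\sum k_i=k$. By the interpolation inequality $\|d\|_{C^{2+i}}\le C\|d\|_{C^2}^{1-i/k}\|d\|_{C^{2+k}}^{i/k}$, we conclude that
$$\|Z^\alpha\psi\|_{X_2}+\|Z^\alpha W\|_{X_2}+\|Z^\alpha N\|_2\le C_\alpha\|d\|_{C^{|\alpha|+2}}\quad\text{for all }\alpha.\tag{6.4}$$

In particular $\psi\in\mathcal E$. Proposition 9, with the cutoff argument of Step 2, now shows that $W(d)=W(\lambda\psi,j)$. Applying $S(-\Box)$ to (6.1) gives (1.2). Part (c) follows from (6.1) and Propositions 6 and 8.

### Step 4. Decay

For smooth $u$ supported in $\mathcal C$ we claim that
$$|u|\le C\tau^{-3/2}\sum_{|\alpha|\le1}\|Z^\alpha u\|_{X_2},\tag{6.5}$$
$$|u|\le Ct^{-3/2}\sum_{|\alpha|\le3}\|Z^\alpha u\|_2,\tag{6.6}$$
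$$|\Box u|\le C(\tau/t)^2\sum_{|\alpha|\le2}|Z^\alpha u|.\tag{6.7}$$

Write $L_i=t\partial_i+x_i\partial_t$. The derivative along rays from the origin is $\partial_\tau=\frac\tau t\partial_t+\sum\frac{x_i}{t\tau}L_i$, and its coefficients are bounded. Bound $|u|$ by $\int_\tau^{\tau+1}(|u|+|\partial_\tau u|)$ along a ray and apply Lemma 7. This gives (6.5).

For (6.6), apply $H^3\subset L^\infty$ on a fixed small ball in $\mathbb R^4$ to $(s,\beta)\mapsto u(\Lambda_\beta x+(s,\mathbf 0))$. As in Lemma 7, this parametrization is injective with Jacobian comparable to $t^3$.

For (6.7), substitute $\partial_i=t^{-1}L_i-(x_i/t)\partial_t$. This gives $\Box=-(\tau/t)^2\partial_t^2$ plus terms $O(t^{-1})Z^\alpha$ with $|\alpha|\le2$. Then use $t\le\tau^2$ on $\mathcal C$.

We now use the mass term to gain powers of $\tau/t$, as in [LM]. Let $P(z)=(z+4m^2)\prod_i(z+\mu_i^2)$, and let $u$ be $\partial^\alpha\psi$ or $\partial^\alpha W$. For $q\in\mathcal Q$ we have $|Pq|\le C(1+|z|^{\deg P})$. By (6.1), (6.2), (6.4) and Plancherel's theorem, every $Z$-derivative of $P(-\Box)u$ lies in $L^2$. So (6.6) gives $P(-\Box)u=O(t^{-3/2})$.

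Next, $P(0)\ne0$ and
$$P(0)u=P(-\Box)u+\Box\,\tilde P(\Box)u$$
for a polynomial $\tilde P$. By (6.7), (6.5) and (6.4), the last term is $O((\tau/t)^2\tau^{-3/2})=O(t^{-3/2})$. Only a fixed number of additional derivatives was used, so (b) follows.

### Step 5. Uniqueness

Let $\psi,\psi'\in\mathcal E$ solve (1.2) with the same sources. Translate so that all supports lie in $\mathcal C$. Both satisfy (6.1) with $\mathcal N$ in place of $N$.

Suppose they agree on $\{\tau\le\sigma\}$, as they do for $\sigma=1$. Cut them off smoothly outside $\mathcal C\cap\{\tau\le\sigma+1\}$, so that Section 4 applies. For $0<\delta\le1$, put $I=(\sigma,\sigma+\delta)$ and
$$\eta=\sum_{|\alpha|\le2}\|1_IL^\alpha(\psi-\psi')\|_2 .$$
Constants below depend on the two solutions but not on $\delta$.

By (4.3), (4.1) and Gronwall's inequality, the differences of the corresponding $B$, $\Gamma$ and $a$ vanish before $\sigma$ and are at most $C\eta$ in $\|\cdot\|_{(2)}$ on $I$. Cauchy–Schwarz in $\tau$ then gives $\int_I\|h-h'\|_{(2)}d\tau\le C\delta^{1/2}\eta$. By (4.6),
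$$\sum_{|\alpha|\le2}\|1_IL^\alpha(N-N')\|_2\le C\delta^{1/2}\eta .$$
Proposition 6(A) and causality give $\eta\le C\delta^{1/2}\eta$. So $\eta=0$ for small $\delta$, and continuation in $\sigma$ gives $\psi=\psi'$. This step used no smallness. ∎

## 7. Proof of Theorem 2

Fix a bounded region, and let $V$ be $\lambda\psi_n$ times a fixed cutoff equal to one on a sufficiently large ball. Then $\|V\|_\infty+\|V\|_2=O(\varepsilon_n)$.

On bounded intervals of $\tau$, Lemma 4 and (4.3) give $\|A\|=O(\varepsilon_n)$, $\|\Gamma\|_{HS}=O(\varepsilon_n)$ and $\|h\|_{HS}=O(\varepsilon_n^2)$. Also $\|\mathfrak n\|_{L^1(H_\tau)}\le C\|\Gamma\|_{HS}^2$. By Proposition 9, $\mathcal N(\lambda\psi_n,0)=O(\varepsilon_n^2)$ in $L^1_{\rm loc}$. None of this uses (H1) or (H2).

A weak-$*$ limit point $u$ of $\psi_n/\varepsilon_n$ therefore satisfies $S(-\Box)u=f$ and $|u|\le Ct^{-3/2}1_{\mathcal C}$. On the tube,
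$$S(z(\zeta))\,\tilde u(\zeta)=\tilde f(\zeta).\tag{7.1}$$
The function $\tilde f$ is entire. For no fixed $\zeta$ can $\tilde f(\zeta)$ vanish for all admissible $f$. There are three ways in which (H1) can fail, and each forces such a vanishing.

1. **A zero $z_0\notin(-\infty,0]$.** Taking $\zeta=(\sqrt{z_0},\mathbf 0)$ in (7.1) gives $\tilde f(\zeta)=0$.

2. **A zero at the origin.** Take $\zeta=(1,1-\delta,0,0)$, so that $|S(z(\zeta))|\le C\delta$. Put $v=t-x_1$. At fixed $(t,v)$ the cross-section of $\mathcal C$ has area at most $2\pi tv$. Hence
$$|\tilde u(\zeta)|\le C\int_0^\infty\!\!\int_0^\infty t^{-1/2}v\,e^{-\delta t-(1-\delta)v}\,dv\,dt\le C\delta^{-1/2}.$$
Letting $\delta\to0$ gives $\tilde f(1,1,0,0)=0$.

3. **A multiple zero $-\mu^2\in(-4m^2,0)$.** Take $\zeta=(\delta+i\sqrt{1+\mu^2},\,i\mathbf p)$. The norms $\|u(t)\|_{L^2(\mathbb R^3)}$ are bounded, so $\|\tilde u\|_{L^2(d\mathbf p)}\le C/\delta$. On the shell $\big||\mathbf p|-1\big|<\delta$ we have $|S|\le C\delta^2$. So the integral of $|\tilde f|^2$ over the shell is $O(\delta^2)$, while the volume of the shell is comparable to $\delta$. Hence $\tilde f(i\sqrt{1+\mu^2},i\mathbf p)=0$ for $|\mathbf p|=1$.

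Each case is a contradiction, so (H1) holds. ∎
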